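\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{conjalpha}[thmalpha]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\TL}{\mathcal{TL}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\jw}[1]{f^{(#1)}}
\newcommand{\ol}[1]{\overline{#1}}

\tikzset{
  shaded/.style={fill=gray!25},
  coupon/.style={draw, thick, fill=white, minimum width=.75cm, minimum height=.55cm, inner sep=1pt}
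}
\newcommand{\squarepic}[8]{%
\begin{tikzpicture}[baseline=-.1cm]
  \fill[shaded] (-1,.6) -- (-.6,.6) arc (180:360:.6 and .35) -- (1,.6) -- (1,-.6)
     -- (.6,-.6) arc (0:180:.6 and .35) -- (-1,-.6) -- cycle;
  \draw[thick,#5] (-1,-.6) -- (-1,.6);
  \draw[thick,#5] (1,-.6) -- (1,.6);
  \draw[thick,#6] (-.6,.6) arc (180:360:.6 and .35);
  \draw[thick,#6] (.6,-.6) arc (0:180:.6 and .35);
  \foreach \x in {-.8,.8}{
    \draw[very thick, red] (\x,1) -- (\x,1.6);
    \draw[very thick, red] (\x,-1) -- (\x,-1.6);
  }
  \node[coupon] at (-.8,.85) {$#1$};
  \node[coupon] at (.8,.85) {$#2$};
  \node[coupon] at (-.8,-.85) {$#3$};
  \node[coupon] at (.8,-.85) {$#4$};
  \node at (-1.22,0) {\scriptsize $#7$};
  \node at (1.22,0) {\scriptsize $#7$};
  \node at (0,.45) {\scriptsize $#8$};
  \node at (0,-.45) {\scriptsize $#8$};
\end{tikzpicture}}

\begin{document}

\title{A short proof of the generator conjecture for $3^G$ subfactor planar algebras with $|G|$ odd}
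\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Liu and Penneys which determines the low-weight rotational eigenvectors at depth 4 of a $3^G$ subfactor planar algebra for $|G|$ odd.
We read a single square diagram in two directions.
Both readings are positive operators, and the fusion rules determine their supports.
No group action on a planar algebra and no structure constants are needed.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

One principal graph of the Haagerup subfactor \cite{AH99} has three legs of length 3, whose endpoints form the group $\bbZ/3\bbZ$.
Izumi \cite{Izu01,Izu18} placed this example in the family of $3^G$ subfactors, where there is one leg for each element of a finite group $G$:
$$
\Gamma_+=
\begin{tikzpicture}[baseline=-.1cm,scale=.7]
  \draw (0,0) -- (3,0);
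  \draw (6,.6) -- (4,.6) -- (3,0) -- (4,-.6) -- (6,-.6);
  \filldraw (0,0) circle (.08cm) node [above] {\scriptsize $1$};
  \filldraw (1,0) circle (.08cm) node [above] {\scriptsize $X$};
  \filldraw (2,0) circle (.08cm) node [above] {\scriptsize $\rho$};
  \filldraw (3,0) circle (.08cm);
  \filldraw (4,.6) circle (.08cm) node [above] {\scriptsize $g\rho$};
  \filldraw (5,.6) circle (.08cm) node [above] {\scriptsize $gX$};
  \filldraw (6,.6) circle (.08cm) node [above] {\scriptsize $g$};
  \filldraw (4,-.6) circle (.08cm) node [below] {\scriptsize $h\rho$};
  \filldraw (5,-.6) circle (.08cm) node [below] {\scriptsize $hX$};
  \filldraw (6,-.6) circle (.08cm) node [below] {\scriptsize $h$};
  \foreach \x in {4,5,6}{\draw[thick, dotted] (\x,.35) -- (\x,-.35);}
\end{tikzpicture}\,.
$$
Evans and Gannon found further members of the family \cite{EG11}.
Fusion categories with the same fusion rules as the even halves have recently been constructed for all odd cyclic groups \cite{Hua26,GSY26}.

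The planar algebraic constructions of the examples with $|G|=3,4$ start from low-weight rotational eigenvectors in the 4-box space \cite{Pet10,MP15,PP15}.
Guided by these examples, Liu and Penneys predicted the eigenvectors for every $G$.
Write $p_g$ for the minimal projection at depth 4 which represents $g\rho$, where $g\neq 1$.

\begin{conjalpha}[\cite{LP17}]\label{conj:Main}
In a $3^G$ subfactor planar algebra, the following are low-weight eigenvectors of the two-click rotation, for pairwise distinct $g,h,k,\ell\in G\setminus\{1\}$:
\begin{enumerate}[(1)]
\item $p_g-p_h$, with eigenvalue $1$, when $g^2=h^2=1$;
\item $p_g-p_h$, with eigenvalue $-1$, when $gh=1$;
\item $2p_g-p_h-p_k$, with eigenvalue $1$, when $g^2=hk=1$;
\item $p_g+p_h-p_k-p_\ell$, with eigenvalue $1$, when $gh=k\ell=1$.
\end{enumerate}
\end{conjalpha}

The purpose of this article is to give a simpler proof of their main theorem.

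\begin{thmalpha}[\cite{LP17}]\label{thm:Main}
Every $3^G$ subfactor planar algebra with $|G|$ odd satisfies Conjecture \ref{conj:Main}.
\end{thmalpha}

The original proof passes to the reduced planar algebra at $\rho=\jw{2}$ and lifts its shading.
It then constructs normalized crossings between $g$-strands and $\rho$-strands, establishes rotation and Reidemeister II relations for them, and assembles them into operators $\Phi_g$.
These operators transport an explicit $I=H$ relation for the trivalent $\rho$-vertex to the projections $p_g$.
The constants which appear there also occur in the Q-system condition on Izumi's Cuntz algebra coefficients (see \cite{Izu01,Izu18} and \cite[Section 2.3]{GSY26}), which is available once the category has been put in his normal form.

We use none of these steps.
Given $g=k^2\neq 1$, we put $Y=kX$ and $W=k^{-1}X$, take \emph{any} non-zero morphism $u:Y\ol{W}\to X\ol{X}$, and draw the 4-boxes
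\begin{equation}\label{eq:Squares}
S(u)=\squarepic{u}{\ol{u}}{u^*}{\ol{u}^*}{blue}{black}{Y}{W}
\qquad\text{and}\qquad
S(\ol{u})=\squarepic{\ol{u}}{u}{\ol{u}^*}{u^*}{black}{blue}{W}{Y}\,,
\end{equation}
in which a red strand stands for $X\ol{X}$.
A quarter turn takes the first picture to the second.
Both are positive operators, and they factor through $Y\ol{Y}\cong 1\oplus g\rho$ and $W\ol{W}\cong 1\oplus g^{-1}\rho$ respectively.
It follows that, modulo Temperley-Lieb, the rotation of $p_g$ is a non-negative multiple of $p_{g^{-1}}$.
The multiple is 1 because rotation is unitary.

Section \ref{sec:Background} fixes notation, and Section \ref{sec:Square} contains the proof.

\subsection{Acknowledgements}

The idea of taking a square root of $g$ and using $k\rho k^{-1}\cong k^2\rho$ is due to Liu and Penneys \cite[Section 4]{LP17}.
Conjugates of the algebra $X\ol{X}$ by invertible objects, such as our $Y\ol{Y}$, appear for the Haagerup subfactor in work of Grossman and Snyder \cite{GS12}.
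The model for a positive element with positive rotation is Bisch's biprojection \cite{Bis94}, and obtaining positivity from a mirror symmetry of a diagram is the method of Liu's Schur product theorem \cite{Liu16}.
The proof below does not invoke any result from these four articles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$3^G$ subfactor planar algebras}\label{sec:Background}

Let $\cP_\bullet$ be a subfactor planar algebra with Temperley-Lieb subalgebra $\TL_\bullet$.
The one-click rotation $\cF$ preserves $\TL_\bullet$ and is unitary for $\langle x,y\rangle=\Tr(y^*x)$.

We use the standard dictionary between planar algebras and categories \cite{Gho11,Pen20}.
The projections of $\cP_\bullet$ give a semisimple rigid C*-multitensor category with a unitary dual functor, generated by the strand $X$, and tangles act by its graphical calculus.
Writing tensor products of objects by juxtaposition, we have $\cP_{4,+}=\End(X\ol{X}X\ol{X})$.
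Duality is rotation by $\pi$, so $\ol{ab}=\ol{b}\,\ol{a}$ and $\ol{\ol{a}}=a$ for objects $a,b$.
In particular, $\ol{X\ol{X}}=X\ol{X}$.
On morphisms, rotation by $\pi$ is an involution $u\mapsto u^\vee$ which commutes with the adjoint.
The \underline{conjugate} of $u:a\to b$ is $\ol{u}=(u^*)^\vee:\ol{a}\to\ol{b}$, and thus
\begin{equation}\label{eq:Conjugate}
u^*=\ol{u}^{\,\vee},\qquad \ol{u}^*=u^\vee,\qquad \ol{\ol{u}}=u.
\end{equation}

\begin{defn}
For a finite group $G\neq\{1\}$, we call $\cP_\bullet$ a \underline{$3^G$ subfactor planar algebra} if it has principal graph $\Gamma_+$, the endpoints of the legs multiply as in $G$, and
\begin{equation}\label{eq:Fusion}
X\ol{X}\cong 1\oplus\rho,
\qquad
\rho\rho\cong 1\oplus\bigoplus_{h\in G}h\rho,
\qquad
\rho g\cong\theta(g)\rho,
\end{equation}
where $\rho=\jw{2}$ and $\theta$ is an automorphism of $G$.
\end{defn}

\begin{assumption}
Throughout, $G$ is abelian and $\theta$ is inversion.
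\end{assumption}

This is also the standing assumption of \cite{LP17}.
It is no restriction in Theorem \ref{thm:Main}, since Izumi showed that it always holds when $|G|$ is odd \cite[Theorem 2.2]{Izu18}.

Since $\rho\rho$ is multiplicity free, each element of $\End(\rho\rho)\subset\cP_{4,+}$ acts by a scalar on each summand in \eqref{eq:Fusion}.
For $g\neq 1$, the projection onto $g\rho$ is $p_g$.
The projection onto $1$ is a non-zero multiple of the element $E\in\TL_{4,+}$ consisting of a $\rho$-cup above a $\rho$-cap.
Note that $\cF^2(E)=\id_{\rho\rho}$.

The graph $\Gamma_+$ first branches at depth 3, so $\cP_{3,\pm}=\TL_{3,\pm}$ and $\jw{4}=\sum_{h\neq 1}p_h$.
Recall that a vector is \underline{low-weight} if capping any two adjacent boundary points gives zero.

\begin{lem}\label{lem:LowWeight}
For $g\neq 1$, the orthogonal projection of $p_g$ onto $\cP_{4,+}\ominus\TL_{4,+}$ is
$$
q_g:=p_g-\frac{1}{|G|-1}\jw{4}.
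$$
The vectors $q_g$ are low-weight, and they all have the same norm.
\end{lem}
\begin{proof}
The $p_h$ are mutually orthogonal projections, each of trace $\dim(\rho)$.
Hence $\|q_g\|_2$ is independent of $g$, and $q_g$ is orthogonal to the identity diagram.
Every other Temperley-Lieb diagram annihilates $\jw{4}$, and so annihilates each $p_h$.
Thus $q_g\perp\TL_{4,+}$, while $p_g-q_g\in\TL_{4,+}$.
Finally, the adjoint of capping is adding a cup, which preserves $\TL_\bullet$.
So each capping of $q_g$ is orthogonal to $\TL_{3,\pm}=\cP_{3,\pm}$, and is therefore zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A square diagram and its rotation}\label{sec:Square}

The next definition and lemma apply to any subfactor planar algebra.

\begin{defn}
Let $Y,W$ be objects shaded in the same way as $X$, and let $u:Y\ol{W}\to X\ol{X}$, so that $\ol{u}:W\ol{Y}\to X\ol{X}$.
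Using the cup $\cup:1\to\ol{W}W$, set
$$
s_u=(u\otimes\ol{u})\circ(\id_Y\otimes\cup\otimes\id_{\ol{Y}}):Y\ol{Y}\longrightarrow X\ol{X}X\ol{X}.
$$
The \underline{square diagram} of $u$ is the positive operator $S(u)=s_us_u^*\in\cP_{4,+}$, which factors through $Y\ol{Y}$.
Exchanging the roles of $Y$ and $W$, we also get the positive operator $S(\ol{u})$, which factors through $W\ol{W}$.
Both are drawn in \eqref{eq:Squares}.
\end{defn}

\begin{lem}\label{lem:Square}
We have $\cF^2(S(u))=S(\ol{u})$.
If $u\neq 0$, then $S(u)\neq 0$.
\end{lem}
\begin{proof}
By \eqref{eq:Conjugate}, the lower coupons $\ol{u}^*$ and $u^*$ of $S(u)$ are $u$ and $\ol{u}$ rotated by $\pi$.
So $S(u)$ is a ring of four coupons, each with its output facing the boundary, which read $u,\ol{u},u,\ol{u}$ clockwise from the distinguished region.
Likewise, $S(\ol{u})$ is the ring $\ol{u},u,\ol{u},u$.
The rotation $\cF^2$ moves the distinguished region past one output $X\ol{X}$, which turns the first ring into the second.

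Joining the two inputs of $s_u$ by a cup and its two outputs $X\ol{X}$ by a cap gives $\Tr(uu^*)$.
If $u\neq 0$, this number is positive, so $s_u\neq 0$ and $s_us_u^*\neq 0$.
\end{proof}

We now return to the case that $\cP_\bullet$ is a $3^G$ subfactor planar algebra.

\begin{prop}\label{prop:Rotation}
If $g\neq 1$ is a square in $G$, then $\cF^2(q_g)=q_{g^{-1}}$.
\end{prop}
\begin{proof}
Write $g=k^2$, and let $Y=kX$ and $W=k^{-1}X$.
For all $i,j\in G$, the fusion rules give $(iX)\ol{(jX)}\cong i(1\oplus\rho)j^{-1}\cong ij^{-1}\oplus ij\rho$.
Hence
$$
Y\ol{W}\cong g\oplus\rho,
\qquad
W\ol{Y}\cong g^{-1}\oplus\rho,
\qquad
Y\ol{Y}\cong 1\oplus g\rho,
\qquad
W\ol{W}\cong 1\oplus g^{-1}\rho.
$$
By the first isomorphism, there is a non-zero $u:Y\ol{W}\to X\ol{X}\cong 1\oplus\rho$.
As $g\neq 1$, the first two isomorphisms show that $u$ and $\ol{u}$ map into $\rho$.
Thus $S(u)$ and $S(\ol{u})$ are positive elements of $\End(\rho\rho)$.
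They factor through $Y\ol{Y}$ and $W\ol{W}$ respectively, so the last two isomorphisms and Schur's lemma give
\begin{equation}\label{eq:Supports}
S(u)=aE+b\,p_g
\qquad\text{and}\qquad
S(\ol{u})=a'E+b'p_{g^{-1}}
\end{equation}
for some scalars $a,a'$ and $b,b'\geq 0$.

If $b=0$, then Lemma \ref{lem:Square} gives $a\neq 0$ and $S(\ol{u})=a\cF^2(E)=a\id_{\rho\rho}$.
This is impossible, since by \eqref{eq:Supports}, $S(\ol{u})$ vanishes on the summand $\rho$ of $\rho\rho$.
So $b>0$.

The unitary $\cF^2$ preserves $\TL_{4,+}$, so it commutes with the orthogonal projection onto $\cP_{4,+}\ominus\TL_{4,+}$.
Applying this projection to $\cF^2(S(u))=S(\ol{u})$, we get
$$
\cF^2(q_g)=\frac{b'}{b}\,q_{g^{-1}}.
$$
The vectors $\cF^2(q_g)$ and $q_{g^{-1}}$ have the same norm by Lemma \ref{lem:LowWeight}.
Since $b'/b\geq 0$, they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Each vector in Conjecture \ref{conj:Main} is a non-zero combination $v=\sum_{g\neq 1}c_gp_g$ with $\sum_{g\neq 1}c_g=0$ and $c_{g^{-1}}=\omega c_g$, where $\omega=\pm1$ is the predicted eigenvalue.
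The first condition gives $v=\sum_{g\neq 1}c_gq_g$, so $v$ is low-weight by Lemma \ref{lem:LowWeight}.
In a group of odd order every element is a square, so Proposition \ref{prop:Rotation} gives
\[
\cF^2(v)=\sum_{g\neq 1}c_g\,q_{g^{-1}}=\sum_{g\neq 1}c_{g^{-1}}\,q_g=\omega v.
\qedhere
\]
\end{proof}

\begin{rem}
In terms of the minimal projections, Proposition \ref{prop:Rotation} is the formula
$$
\cF^2(p_g)=p_{g^{-1}}+\frac{1}{|G|-1}\left(\cF^2(\jw{4})-\jw{4}\right)
$$
of \cite[Section 2.1]{LP17}.
As in \cite[Section 4]{LP17}, we obtain it for every non-trivial square $g$, whatever the parity of $|G|$.
We make no claim about the non-squares in a group of even order.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
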